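\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rord}[1]{\mathbb{R}_{\mathrm{ord}}^{+,#1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wF}{\widetilde{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The hard-to-soft edge transition: \\ exponential moments by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier and Lenells used a Riemann--Hilbert analysis to find the exponential moment asymptotics, with the constant term, of the Bessel point process with a large parameter $\alpha$. We give a short proof of their theorem based on 1) positivity, 2) a system of ordinary differential equations and 3) integration by parts. A single estimate covers their three regimes and gives smaller error terms.
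\end{abstract}

\section{Introduction and statement of results}

Consider a complex Wishart matrix built from an $n\times(n+\alpha)$ Gaussian array. As $n\to+\infty$, its rescaled smallest eigenvalues converge to the Bessel process, the determinantal point process on $(0,+\infty)$ with kernel
\[
K_\alpha^{\mathrm{Be}}(x,y)=\frac{J_\alpha(\sqrt x)\sqrt y\,J_\alpha'(\sqrt y)-\sqrt x\,J_\alpha'(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)}.
\]
When $\alpha$ is large, the first points are found near $\alpha^2$, where they resemble the Airy process \cite{BF}. The hard edge has then become soft.

\medskip Let $N_\alpha(x)$ be the number of points in $(0,x]$, and let $\Rord{m}=\{\vec x\in\R^m:0<x_1<\dots<x_m\}$. We study the exponential moments
\[
E_\alpha(\vec x,\vec u)=\mathbb E\Big[\prod_{j=1}^m e^{u_jN_\alpha(x_j)}\Big],\qquad \vec x\in\Rord{m},\quad \vec u\in\R^m .
\]
For bounded $\alpha$, the large $r$ asymptotics of $E_\alpha(r\vec x,\vec u)$ were found in \cite{BIP} for $m=1$ and in \cite{Ch} for all $m$. See \cite{BW} for the sine process and \cite{BB,CC} for the Airy process. The case $\alpha\to+\infty$ is the main theorem of Charlier and Lenells \cite[Theorem 1.1]{CL}. Their proof is a steepest descent analysis of a Riemann--Hilbert problem with four kinds of local parametrices, and we know of no other proof. We prove their theorem in the following slightly stronger form. Define
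\begin{align*}
\mu_\alpha(x)&=\frac1\pi\int_{\alpha^2}^{x}\frac{\sqrt{s-\alpha^2}}{2s}\,ds, &
\Sigma_a(x,y)&=\frac1{2\pi^2}\log\frac{\sqrt{x-a^2}+\sqrt{y-a^2}}{|\sqrt{x-a^2}-\sqrt{y-a^2}|},\\
\sigma_\alpha^2(x)&=\frac{1}{2\pi^2}\log\frac{4(x-\alpha^2)^{3/2}}{x}, &
\cG(u)&=\log\big(G(1+\tfrac u{2\pi i})G(1-\tfrac u{2\pi i})\big),
\end{align*}
where $G$ is Barnes' function.

\begin{theorem}[Exponential moment asymptotics]\label{thm:main}
Fix $m\ge1$, let $\alpha=a\sqrt r$ with $a>0$, and let $r\to+\infty$ in one of the following regimes.
\begin{enumerate}
\item For some $n\in\{1,\dots,m+1\}$, the vector $(x_1,\dots,x_{n-1},a^2,x_n,\dots,x_m)$ stays in a compact subset of $\Rord{m+1}$.
\item $a\to0$, and $\vec x$ stays in a compact subset of $\Rord{m}$.
\item $a$ is fixed, $d:=x_m-a^2\to0^+$, $d^2\sqrt r\to+\infty$, and $\frac1d(x_1-a^2,\dots,x_m-a^2)$ stays in a compact subset of $\Rord{m}$.
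\end{enumerate}
Put $n=1$ in regimes 2 and 3. Put $\cB_r=r^{-1/2}$ in regimes 1 and 2, and $\cB_r=d^{-2}r^{-1/2}$ in regime 3. Then
\begin{equation}\label{main}
\log E_\alpha(r\vec x,\vec u)=\sum_{j=n}^m\Big(u_j\mu_\alpha(rx_j)+\frac{u_j^2}2\sigma_\alpha^2(rx_j)+\cG(u_j)\Big)+\sum_{n\le j<k\le m}u_ju_k\Sigma_a(x_k,x_j)+\mathcal E,
\end{equation}
where, for all integers $k_1,\dots,k_m\ge0$,
\begin{equation}\label{mainerror}
\partial_{u_1}^{k_1}\cdots\partial_{u_m}^{k_m}\mathcal E=\bigO\big(\cB_r(\log r)^{k_1+\dots+k_m}\big).
\end{equation}
These bounds are uniform on the above compact sets and for $\vec u$ in compact subsets of $\R^m$.
\end{theorem}

\begin{remark}
In \cite{CL}, the bound for $\mathcal E$ itself has an extra factor $\log r$, and regime 3 has $d^4$ in place of $d^2$. The assumption that the $x_j$ tend to $a^2$ at the same rate is used in \cite[Section 3.6]{CL} to mean that all gaps between $a^2,x_1,\dots,x_m$ are of order $d$. This is the compactness condition in regime 3. Some separation is necessary, since $\Sigma_a$ diverges when two points merge.
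\end{remark}

All three regimes follow from one estimate, which is best stated in square root variables. Let $F_\alpha(\vec y,\vec u)=\log E_\alpha((y_1^2,\dots,y_m^2),\vec u)$. For $0<\alpha<y_1<\dots<y_m$, set
\[
p_j=\sqrt{y_j^2-\alpha^2},\qquad \delta=\min_{j<m}\Big(1-\frac{y_j^2}{y_{j+1}^2}\Big),\qquad \cB=\frac{y_1^2}{p_1^3}+\frac1{\delta^2y_1},
\]
with $\delta=1$ if $m=1$, and
\begin{equation}\label{Ftilde}
\wF_\alpha(\vec y,\vec u)=\sum_{j=1}^m\Big(\frac{u_j}\pi\int_\alpha^{y_j}\frac{\sqrt{s^2-\alpha^2}}s\,ds+\frac{u_j^2}{4\pi^2}\log\frac{4p_j^3}{y_j^2}\Big)+\sum_{j<k}\frac{u_ju_k}{2\pi^2}\log\frac{p_k+p_j}{p_k-p_j}.
\end{equation}

\begin{theorem}[An estimate uniform in $\alpha$]\label{thm:unif}
Given $m,U,\kappa\ge1$, there are $C,\cB_0>0$ such that
\[
\Big|F_\alpha(\vec y,\vec u)-\wF_\alpha(\vec y,\vec u)-\sum_{j=1}^m\cG(u_j)\Big|\le C\cB
\]
whenever
\begin{equation}\label{hyp}
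\vec u\in[-U,U]^m,\qquad 0<\alpha<y_1<\dots<y_m,\qquad p_m\le\kappa p_1,\qquad \cB\le\cB_0.
\end{equation}
\end{theorem}

The idea is to keep $\alpha$ fixed and to dilate $\vec y$ to infinity. The points then move away from the soft edge, so no turning point is crossed. Along the dilation, $F_\alpha$ is governed by $m$ weakly coupled oscillators. Positivity bounds their amplitudes, and integration by parts shows that $F_\alpha-\wF_\alpha$ is within $\bigO(\cB)$ of its limit. To identify this limit, no rate of convergence is needed.

\medskip The differential equations are known. They are a form of the Painlev\'e V equation of Tracy and Widom \cite{TW} and of the coupled system of Charlier and Doeraene \cite{CD}, and their Schr\"odinger form is in Ruzza \cite{Ru}. We rederive them by the Gelfand--Levitan method. This method was applied to the sine kernel by Dyson \cite{Dy}, who also fixed his constant of integration by a separate argument. The averaging technique is classical. The cases $\alpha=\pm\frac12$ were already used in \cite{TW} to predict a constant term.

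\paragraph{Outline.} Section \ref{sec:background} contains the positivity bounds and the differential identities. The averaging is done in Section \ref{sec:averaging}. Theorems \ref{thm:unif} and \ref{thm:main} are proved in Sections \ref{sec:constant} and \ref{sec:main}. The closed form of the constant is read off from the sine kernel on one interval, where it is due to Basor and Widom \cite{BW}. The appendix recomputes it, so that the proof relies on no earlier asymptotic formula for a determinant.

\section{Background: positivity and differential identities}\label{sec:background}

Let $\alpha\ge-\frac12$. The Hankel transform, with kernel $J_\alpha(sv)$, is a unitary involution of $L^2((0,\infty),s\,ds)$. Hence
\begin{equation}\label{K}
K_\alpha(s,v)=\int_0^1J_\alpha(s\xi)J_\alpha(v\xi)\,\xi\,d\xi=\frac{sJ_{\alpha+1}(s)J_\alpha(v)-vJ_{\alpha+1}(v)J_\alpha(s)}{s^2-v^2}=2K_\alpha^{\mathrm{Be}}(s^2,v^2)
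\end{equation}
is the kernel of an orthogonal projection $P=P_\alpha$. Let $\chi_j$ be the indicator function of $(0,y_j)$, and let
\[
w=e^{\sum_ju_j\chi_j}=1+\sum_jc_j\chi_j,\qquad c_j=(e^{u_j}-1)e^{u_{j+1}+\dots+u_m}.
\]
The generating function of a determinantal process is a Fredholm determinant \cite[Theorem 2]{So}:
\[
F_\alpha=\log\det T,\qquad T=PwP\ \text{ acting on }\ran P .
\]
For $\vec u\in[-U,U]^m$ we have $w\ge e^{-mU}$, so $0<T^{-1}\le e^{mU}$. Jacobi's formula and \eqref{K} give
\begin{equation}\label{first}
|\partial_{u_j}F_\alpha|=|\tr(T^{-1}Pw\chi_jP)|\le\|T^{-1}\|\,\|w\|_\infty\,y_j^2\sup_{s\le y_j}J_\alpha(s)^2 .
\end{equation}

\subsection{Covariance bounds}

We write $\Delta f(s,v)=f(s)-f(v)$. The operator $\Pi$ below is the kernel of the process reweighted by $w$, see \cite{Bu1}.

\begin{lemma}\label{lem:cov}
Let $P$ be an orthogonal projection on an $L^2$ space, given by a kernel. Let $f_1,\dots,f_m$ be bounded real functions vanishing outside a set $S$ such that $1_SP$ is Hilbert--Schmidt. For $\vec u\in\R^m$, put $w=e^{\sum u_jf_j}$, $T=PwP|_{\ran P}$ and $\Pi=w^{1/2}T^{-1}Pw^{1/2}$. Then, for every bounded real $f$,
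\[
\partial_{u_j}\partial_{u_k}\log\det T=\frac12\iint\Delta f_j\,\Delta f_k\,|\Pi(s,v)|^2,\qquad
\iint(\Delta f)^2|\Pi(s,v)|^2\le\frac{\sup w}{\inf w}\iint(\Delta f)^2|P(s,v)|^2 .
\]
\end{lemma}

\begin{proof}
$\Pi$ is the orthogonal projection onto $w^{1/2}\ran P$. By Jacobi's formula, the second derivative equals $\tr(\Pi f_jf_k\Pi)-\tr(\Pi f_j\Pi f_k\Pi)$, which is the first claim. The two integrals in the second claim are twice the squared Hilbert--Schmidt norms of $(I-\Pi)f\Pi$ and $(I-P)fP$. Since $(I-\Pi)w^{1/2}P=0$ and $Pw^{-1/2}\Pi=w^{-1/2}\Pi$, these operators are related by
\[
(I-\Pi)f\Pi=(I-\Pi)w^{1/2}\,(I-P)fP\,w^{-1/2}\Pi. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:soft}
Fix $\alpha>0$. Uniformly for $\vec u\in[-U,U]^m$ and $\vec y\in\Rord{m}$,
\begin{equation}\label{decouple}
\partial_{u_j}\partial_{u_k}F_\alpha=\bigO\big(1/\log(y_k/y_j)\big),\qquad j<k.
\end{equation}
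Moreover, for every $\vec\lambda\in\Rord{m}$,
\begin{equation}\label{lln}
\lim_{t\to+\infty}t^{-1}F_\alpha(t\vec\lambda,\vec u)=\frac1\pi\sum_ju_j\lambda_j .
\end{equation}
\end{lemma}

\begin{proof}
Recall that, as $s\to+\infty$ and with $\vartheta=s-\frac{\pi\alpha}2-\frac\pi4$,
\begin{equation}\label{hankel}
\sqrt{\pi s/2}\,J_\alpha(s)=\cos\vartheta+o(1),\qquad \sqrt{\pi s/2}\,J_\alpha'(s)=-\sin\vartheta+o(1).
\end{equation}
So \eqref{K} gives $\sqrt{sv}\,|K_\alpha(s,v)|\le C/(1+|s-v|)$. Let $j\le k$, and let $f=1$ on $(0,y_j)$ and $f=0$ on $(y_k,\infty)$. Then $0\le\Delta\chi_j\Delta\chi_k\le(\Delta f)^2$, and Lemma \ref{lem:cov} yields
\[
0\le\partial_{u_j}\partial_{u_k}F_\alpha\le C\int_0^\infty\!\!\int_0^\infty\frac{(f(s)-f(v))^2}{(1+|s-v|)^2}\,ds\,dv .
\]
For $j<k$, take $f$ linear in $\log s$ on $[y_j,y_k]$, as in proofs of number rigidity \cite{GP,Bu2}. Then $\int(f(e^{x+h})-f(e^x))^2dx\le h^2/\log(y_k/y_j)$, and $\frac{ds\,dv}{(s-v)^2}=\frac{dx\,dh}{4\sinh^2(h/2)}$ for $s=e^{x+h}$, $v=e^x$. This proves \eqref{decouple}.

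The choice $f=\chi_j$ shows that the Hessian of $F_\alpha(t\vec\lambda,\cdot)$ is $\bigO(\log t)$. At $\vec u=0$ we have $F_\alpha=0$ and $\partial_{u_j}F_\alpha=\int_0^{t\lambda_j}sK_\alpha(s,s)\,ds$, where $sK_\alpha(s,s)\to\frac1\pi$ by \eqref{K} and \eqref{hankel}. Taylor's formula gives \eqref{lln}.
\end{proof}

\subsection{Differential identities}

Fix $\alpha>0$, $\vec u\in[-U,U]^m$ and $\vec\lambda\in\Rord{m}$. Let $\vec y=t\vec\lambda$ with $t=e^\tau$. Until the end of Section \ref{sec:averaging}, a prime means $d/d\tau$. We set $H=F_\alpha'$, and $p_j^2=y_j^2-\alpha^2$ for all $\tau$.

\begin{lemma}\label{lem:ode}
There are real functions $q_j,g_j$, smooth in $(\tau,\vec u)$, such that
\begin{gather}
y_j\partial_{y_j}F_\alpha=c_jg_j,\qquad g_j'=y_j^2q_j^2,\qquad 0\le g_j\le e^{mU}g_j|_{\vec u=0},\qquad q_j|_{\vec u=0}=J_\alpha(y_j),\label{g}\\
q_j''=-(p_j^2-2H+2H')q_j,\label{ode}\\
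2g_j=q_j'^2+(p_j^2-2H+H')q_j^2-\sum_{k\ne j}\frac{c_ky_k^2}{y_j^2-y_k^2}\,\omega_{jk}^2,\qquad \omega_{jk}:=q_jq_k'-q_j'q_k.\label{energy}
\end{gather}
In particular, $H=\sum_kc_kg_k$ and $H'=\sum_kc_ky_k^2q_k^2$.
\end{lemma}

\begin{proof}
The Hankel transform and a dilation turn $T$ into $I+A$ acting on $L^2((0,t),s\,ds)$, where
\[
A(s,v)=\sum_jc_j\int_0^{\lambda_j}J_\alpha(s\xi)J_\alpha(v\xi)\,\xi\,d\xi
\]
does not depend on $t$. With $\phi_j(s)=J_\alpha(\lambda_js)$, define
\[
Q_j(\cdot,t)=T^{-1}\phi_j,\qquad \rho(\cdot,t)=T^{-1}A(\cdot,t),\qquad q_j=Q_j(t,t),\qquad g_j=\lambda_j^2\langle T^{-1}\phi_j,\phi_j\rangle .
\]
The integral equations extend $Q_j$ and $\rho$ to all $s>0$. Both are smooth, and of the form $s^\alpha$ times an even entire function of $s$. Let $D_s=s\partial_s$ and $D_t=t\partial_t$. Differentiating the determinant and the two integral equations with respect to the endpoint $t$ gives
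\begin{equation}\label{endpoint}
H=t^2\rho(t,t),\qquad D_tQ_j=-t^2q_j\rho,\qquad T^{-1}D_tA(\cdot,t)=D_t\rho+H\rho .
\end{equation}
Since $\lambda_j\partial_{\lambda_j}A=c_j\lambda_j^2\,\phi_j\otimes\phi_j$, we have $y_j\partial_{y_j}F_\alpha=c_jg_j$. By the symmetry of $T$, $q_j=\phi_j(t)-\langle\rho,\phi_j\rangle$. Hence $g_j'=y_j^2q_j(\phi_j(t)-\langle\rho,\phi_j\rangle)=y_j^2q_j^2$. The rest of \eqref{g} holds because $0<T^{-1}\le e^{mU}$, and $T=I$ at $\vec u=0$.

The operator $L=s^{-2}(D_s^2-\alpha^2)$ satisfies $L\phi_j=-\lambda_j^2\phi_j$ and $L_sA=L_vA$. By \eqref{endpoint}, $(D_sQ_j)(t,t)=q_j'+Hq_j$. So Green's formula gives
\[
LTQ_j-TLQ_j=q_jD_tA(\cdot,t)-(q_j'+Hq_j)A(\cdot,t).
\]
Applying $T^{-1}$, we get $LQ_j=-\lambda_j^2Q_j-q_jD_t\rho+q_j'\rho$. Therefore, on the diagonal $s=t$,
\[
q_j''=D_s^2Q_j-(2D_s+D_t)(t^2q_j\rho)=-p_j^2q_j-2Hq_j-2q_j\,t^2(D_s+D_t)\rho .
\]
As $t^2(D_s+D_t)\rho=H'-2H$ there, this is \eqref{ode}.

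Finally, \eqref{ode} implies $\omega_{jk}'=(y_j^2-y_k^2)q_jq_k$, and we have $H''-2H'=2\sum_kc_ky_k^2q_kq_k'$. The derivative of the right-hand side of \eqref{energy} is thus
\[
2y_j^2q_j^2+(H''-2H')q_j^2-2H'q_jq_j'-2\sum_kc_ky_k^2q_jq_k\omega_{jk}=2y_j^2q_j^2=2g_j' .
\]
Because $\alpha>0$, the integral equation for $Q_j$ shows that all $g_k$, $q_k$ and $q_k'$ tend to $0$ as $t\to0$. So both sides of \eqref{energy} vanish in this limit, and they are equal.
\end{proof}

\section{Large $t$ asymptotics for $F_\alpha(t\vec\lambda,\vec u)$, uniformly in $\alpha$}\label{sec:averaging}

The goal of this section is Theorem \ref{thm:unif} with an unidentified constant.

\begin{proposition}\label{prop:avg}
There is a function $\cC_\alpha(\vec u)$, independent of $\vec y$, such that $F_\alpha-\wF_\alpha=\cC_\alpha(\vec u)+\bigO(\cB)$ under \eqref{hyp}, provided that $\cB_0=\cB_0(m,U,\kappa)$ is small enough.
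\end{proposition}

Here and throughout this section, implied constants depend only on $m,U,\kappa$. As $\tau$ increases, $\delta$ is constant, while $p_m/p_1$ and $\cB$ do not increase. So once \eqref{hyp} holds, it holds for all larger $\tau$, and we consider only such $\tau$. We will twice use the following observation.
\begin{itemize}
\item[$(*)$] If $\alpha$ is fixed and $\vec\lambda$ ranges over a compact subset of $\Rord{m}$, then \eqref{hyp} holds with a fixed $\kappa$ for all large $t$, and $\cB\to0$ uniformly as $t\to+\infty$.
\end{itemize}
Write $y=y_1$ and $p=p_1$, so that $y_j\asymp y$ and $p_j\asymp p$. Set
\[
b_j=\frac{y_j^2}{p_j^3},\qquad \gamma=\frac{y^2}{p^2}\ge1,\qquad \varepsilon=\frac{\gamma}{p}+\frac1{\delta p}.
\]
We have $b_j\le\varepsilon\le2\cB$, because $\frac2{\delta p}\le\frac y{p^2}+\frac1{\delta^2y}$. Also $p_j'=y_j^2/p_j$ and $b_j'=b_j(2-3y_j^2/p_j^2)$. Hence $\varepsilon'\le-\gamma\varepsilon$, and
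\begin{equation}\label{inteps}
\int_\tau^\infty\gamma\varepsilon^\ell\le\varepsilon^\ell,\qquad \ell=1,2 .
\end{equation}
Now $(g_j/p_j)'=b_j(p_j^2q_j^2-g_j)$. We substitute \eqref{energy} for $g_j$ on the right, and use $q_j'^2=(q_jq_j')'-q_jq_j''$ and \eqref{ode}. The result is the exact identity on which the proof rests:
\begin{equation}\label{key}
\Big(\frac{g_j}{p_j}+\frac{b_j}2q_jq_j'\Big)'=\frac{b_j'}2q_jq_j'+\frac{b_j}2X_j,\qquad X_j=(4H-3H')q_j^2+\sum_{k\ne j}\frac{c_ky_k^2}{y_j^2-y_k^2}\,\omega_{jk}^2 .
\end{equation}

\subsection{A priori bounds}

Define $z_j=p_j^{1/2}q_j-ip_j^{-1/2}q_j'$, so that
\begin{equation}\label{quad}
2p_jq_j^2=|z_j|^2+\re z_j^2,\qquad 2p_j^{-1}q_j'^2=|z_j|^2-\re z_j^2,\qquad 2q_jq_j'=-\im z_j^2 .
\end{equation}

\begin{lemma}\label{lem:apriori}
If $\cB_0$ is small enough, then
\[
z_j=\bigO(1),\qquad |z_j|^2=2g_j/p_j+\bigO(\varepsilon),\qquad z_j'=ip_jz_j+\bigO(\gamma).
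\]
\end{lemma}

\begin{proof}
First let $\vec u=0$, so that $X_j=0$, and let $S$ be the bracket on the left of \eqref{key}. By \eqref{energy} and $b_j\le1$, we have $|q_jq_j'|\le g_j/p_j\le2S$. Thus $|S'|\le|b_j'|S$. Since $b_j$ decreases to $0$ and $S\to\frac1\pi$ by \eqref{hankel}, we get $S\le e/\pi$ and $g_j\le2p_j$. By \eqref{g}, it follows that $g_j=\bigO(p)$ and $H=\bigO(p)$ for every $\vec u\in[-U,U]^m$.

Let $Z=\max_j|z_j|^2$. Then $q_j^2=\bigO(Z/p)$, $H'=\bigO(\gamma pZ)$ and $\omega_{jk}=\bigO(Z)$. Since $y_k^2/|y_j^2-y_k^2|\le1/\delta$, dividing \eqref{energy} by $p_j$ gives
\[
|z_j|^2=2g_j/p_j+\bigO\big(\varepsilon(Z+Z^2)\big).
\]
So $Z\le C_1(1+\varepsilon(Z+Z^2))$ with a constant $C_1\ge4$. If $\cB_0$ is small, this excludes the value $Z=2C_1$. At fixed $\tau$, the quantity $Z$ is continuous in $\vec u\in[-U,U]^m$, and $Z\le4$ at $\vec u=0$. Hence $Z<2C_1$ on the whole cube, which proves the first two claims. The third follows because \eqref{ode} reads
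\[
z_j'=ip_jz_j+\frac{y_j^2}{2p_j^2}\bar z_j-\frac{2i(H-H')}{p_j}\re z_j. \qedhere
\]
\end{proof}

\subsection{Averaging}

Call a function $f$ \emph{slow} if $f'=\bigO(\gamma|f|)$. Products and quotients of slow functions are slow. The functions $y_j$, $p_j$, $p_j+p_k$ and $y_j^2-y_k^2$ are slow, and therefore so is $p_j-p_k=(y_j^2-y_k^2)/(p_j+p_k)$.

A \emph{monomial} is a product of one or two factors from $\{z_j^2,\bar z_j^2,|z_j|^2:1\le j\le m\}$. It is \emph{oscillating} unless it is of the form $|z_j|^2$ or $|z_j|^2|z_k|^2$.

\begin{lemma}\label{lem:ibp}
Let $M$ be an oscillating monomial, and let $f$ be slow with $f=\bigO(\gamma\varepsilon^{\ell-1})$, where $\ell\in\{1,2\}$. Then the improper integral $\int_\tau^\infty fM$ converges and is $\bigO(\varepsilon^\ell)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}, $M'=i\Omega M+\bigO(\gamma)$, where $\pm\frac12\Omega$ is $p_j$, or $p_j+p_k$, or $p_j-p_k$ with $j\ne k$. In each case $\Omega$ is slow and $|\Omega|\ge c\min(p,\delta y^2/p)\ge c\gamma/\varepsilon$ for a constant $c>0$. Hence $f/\Omega=\bigO(\varepsilon^\ell)$ and
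\[
fM=\Big(\frac{fM}{i\Omega}\Big)'+\bigO(\gamma\varepsilon^\ell).
\]
Now use \eqref{inteps}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:avg}}

\paragraph{Leading asymptotics for $g_j$.} By \eqref{quad} and Lemma \ref{lem:apriori},
\[
\Big(\frac{g_j}{p_j}\Big)'=\frac{y_j^2}{p_j^2}\Big(p_jq_j^2-\frac{g_j}{p_j}\Big)=\frac{y_j^2}{2p_j^2}\re z_j^2+\bigO(\gamma\varepsilon).
\]
By Lemma \ref{lem:ibp} and \eqref{inteps}, $c_jg_j/p_j$ has a limit $\nu_j$ as $\tau\to+\infty$, and
\begin{equation}\label{leading}
c_jg_j/p_j=\nu_j+\bigO(\varepsilon),\qquad c_j|z_j|^2=2\nu_j+\bigO(\varepsilon),\qquad H=\sum_k\nu_kp_k+\bigO(p\varepsilon).
\end{equation}
By $(*)$, the derivative $\partial_{\lambda_j}[t^{-1}F_\alpha(t\vec\lambda,\vec u)]=c_jg_j/y_j$ converges to $\nu_j$ locally uniformly in $\vec\lambda$. So \eqref{lln} may be differentiated, and
\[
\nu_j=u_j/\pi .
\]

\paragraph{Subleading asymptotics for $g_j$.} Multiply \eqref{key} by $c_j$. On the right, replace $H$ by $\sum_k\nu_kp_k$, at a cost $\bigO(\varepsilon^2)$. Then insert
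\[
H'=\sum_kc_ky_k^2q_k^2,\qquad \omega_{jk}^2=q_j^2q_k'^2+q_j'^2q_k^2-2(q_jq_j')(q_kq_k'),
\]
and use \eqref{quad}. We obtain a finite sum of monomials with slow coefficients. These coefficients are $\bigO(b_j\gamma+b_j/\delta)=\bigO(\gamma\varepsilon)$, so Lemma \ref{lem:ibp} with $\ell=2$ applies to the oscillating terms. In the other terms we replace $c_k|z_k|^2$ by $2\nu_k$, at a cost $\bigO(\gamma\varepsilon^2)$. This amounts to the following substitutions, where $k\ne j$:
\[
c_jq_j^2\mapsto\frac{\nu_j}{p_j},\qquad c_j^2q_j^4\mapsto\frac{3\nu_j^2}{2p_j^2},\qquad c_jc_kq_j^2q_k^2\mapsto\frac{\nu_j\nu_k}{p_jp_k},\qquad c_jc_k\omega_{jk}^2\mapsto\nu_j\nu_k\frac{p_j^2+p_k^2}{p_jp_k}.
\]
They turn $c_jX_j$ into
\[
Y_j=\nu_j^2\Big(4-\frac{9y_j^2}{2p_j^2}\Big)+\sum_{k\ne j}\frac{\nu_j\nu_k}{p_jp_k}\Big(4p_k^2-3y_k^2+y_k^2\,\frac{p_j^2+p_k^2}{y_j^2-y_k^2}\Big).
\]
Since $p_j^2-p_k^2=y_j^2-y_k^2$, the last bracket equals $(4p_k^2y_j^2-2p_j^2y_k^2)/(y_j^2-y_k^2)$. On the other hand, \eqref{Ftilde} gives
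\[
\frac{y_j\partial_{y_j}\wF_\alpha}{p_j}=\nu_j+\frac{\nu_j^2}4\Big(3b_j-\frac2{p_j}\Big)-\sum_{k\ne j}\nu_j\nu_k\frac{y_j^2}{y_j^2-y_k^2}\,\frac{p_k}{p_j^2}.
\]
This tends to $\nu_j$ as $\tau\to+\infty$. Its derivative is exactly $\frac12b_jY_j$, because $y_j^2/(y_j^2-y_k^2)$ is constant and
\[
\Big(3b_j-\frac2{p_j}\Big)'=b_j\Big(8-\frac{9y_j^2}{p_j^2}\Big),\qquad \Big(\frac{p_k}{p_j^2}\Big)'=\frac{p_j^2y_k^2-2p_k^2y_j^2}{p_j^4p_k}.
\]
Let $R=F_\alpha-\wF_\alpha$. Integrating $c_j$ times \eqref{key} from $\tau$ to $+\infty$, we conclude that
\begin{equation}\label{sub}
\frac{y_j\partial_{y_j}R}{p_j}+\frac{c_jb_j}2q_jq_j'=\bigO(\varepsilon^2),\qquad\text{that is,}\qquad y_j\partial_{y_j}R=\frac{c_jy_j^2}{4p_j^2}\im z_j^2+\bigO(p\varepsilon^2).
\end{equation}

\paragraph{Asymptotics for $F_\alpha$.} We have $p\varepsilon^2\le2\gamma\varepsilon+2/(\delta^2p)$ and
\[
\int_\tau^\infty\frac1p=\int_p^\infty\frac{ds}{s^2+\alpha^2}\le\frac2{p+\alpha}\le\frac2y .
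\]
Hence \eqref{sub}, \eqref{inteps} and Lemma \ref{lem:ibp} with $\ell=1$ give
\begin{equation}\label{each}
\int_\tau^\infty y_j\partial_{y_j}R=\bigO(\cB),\qquad j=1,\dots,m.
\end{equation}
Since $R'=\sum_jy_j\partial_{y_j}R$, the function $R$ has a limit $\cC$ as $\tau\to+\infty$, and $R=\cC+\bigO(\cB)$.

Finally, the functions $\vec\lambda\mapsto\int_\tau^{\tau+1}R(e^s\vec\lambda)\,ds$ tend to $\cC$. By \eqref{each} and $(*)$, their gradients tend to $0$ locally uniformly on the connected set $\Rord{m}$. So $\cC$ does not depend on $\vec\lambda$. \qed

\section{Proof of Theorem \ref{thm:unif}}\label{sec:constant}

It remains to show that $\cC_\alpha(\vec u)=\sum_j\cG(u_j)$.

\paragraph{Reduction to $m=1$.} Fix $\alpha$, and take $y_j=t\Lambda^j$ with $\Lambda>1$. Integrating \eqref{decouple} gives
\[
F_\alpha(\vec y,\vec u)-\sum_jF_\alpha(y_j,u_j)=\bigO(1/\log\Lambda),
\]
uniformly in $t$. Let $t\to+\infty$ and then $\Lambda\to+\infty$. The last sum in \eqref{Ftilde} tends to $0$, so $\cC_\alpha(\vec u)=\sum_j\cC_\alpha(u_j)$. From now on $m=1$ and $u$ is fixed. For fixed $\alpha>0$, Proposition \ref{prop:avg} gives
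\begin{equation}\label{fixed}
F_\alpha(y,u)=u\Big(\frac y\pi-\frac\alpha2\Big)+\frac{u^2}{4\pi^2}\log(4y)+\cC_\alpha(u)+o(1),\qquad y\to+\infty .
\end{equation}

\paragraph{Periodicity in $\alpha$.} Let $\alpha\ge-\frac12$. Insert the recurrences $J_{\nu\mp1}(s)=\frac\nu sJ_\nu(s)\pm J_\nu'(s)$, with $\nu=\alpha+1$, into the integral in \eqref{K}. This gives
\[
P_\alpha-P_{\alpha+2}=\psi\otimes\psi,\qquad \psi(s)=\sqrt{2\alpha+2}\,J_{\alpha+1}(s)/s .
\]
Thus $\psi$ is a unit vector in $\ran P_\alpha$, and its orthogonal complement there is $\ran P_{\alpha+2}$. By Cramer's rule, $e^{F_{\alpha+2}-F_\alpha}=\langle T^{-1}\psi,\psi\rangle$, where $T=P_\alpha wP_\alpha$. As $y\to+\infty$, we have $T\psi\to e^u\psi$ while $T^{-1}$ stays bounded. Hence
\begin{equation}\label{shift}
F_{\alpha+2}(y,u)-F_\alpha(y,u)\to-u .
\end{equation}
By \eqref{fixed}, $\cC_{\alpha+2}(u)=\cC_\alpha(u)$ for all $\alpha>0$.

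\paragraph{Independence of $\alpha$.} By periodicity, it suffices to show that $\cC_\alpha(u)$ has a limit as $\alpha\to+\infty$. We use the soft edge scaling of \cite{BF}. Fix a large $X$, and let $\eta=\alpha^{-2/3}$ and $y=\alpha e^{\eta X}$. Then $p_1^3/y^2\to(2X)^{3/2}$, and the integral in \eqref{Ftilde} tends to $\frac13(2X)^{3/2}$. So $\wF_\alpha(y,u)$ converges, and $\cB\to(2X)^{-3/2}$.

We claim that $F_\alpha(y,u)$ converges too. It equals $\log\det(I+(e^u-1)B^2)$, where $B$ has kernel $yJ_\alpha(ysv)$ on $L^2((0,1),s\,ds)$ and $0\le B^2\le I$. The substitution $s=e^{-\eta x}$ turns $B$ into the operator on $L^2(0,\infty)$ whose kernel at $(x_1,x_2)$ is
\[
e^{-\eta\xi}f_\alpha(\xi),\qquad \xi=x_1+x_2-X,\qquad f_\alpha(\xi)=\alpha^{1/3}J_\alpha(\alpha e^{-\eta\xi}).
\]
It is classical that $f_\alpha(\xi)\to2^{1/3}\mathrm{Ai}(2^{1/3}\xi)$ locally uniformly \cite[\S10.19(iii), \S10.20(i)]{NIST}. Bessel's equation reads $f_\alpha''=\eta^{-1}(1-e^{-2\eta\xi})f_\alpha$, and the coefficient is at least $1$ when $\xi\ge1$ and $\eta\le\frac12$. Since $f_\alpha(+\infty)=0$, the maximum principle gives $|f_\alpha(\xi)|\le|f_\alpha(1)|e^{1-\xi}$ for $\xi\ge1$. So $B$ converges in Hilbert--Schmidt norm, which proves the claim.

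Proposition \ref{prop:avg} now gives $\limsup\cC_\alpha(u)-\liminf\cC_\alpha(u)=\bigO(X^{-3/2})$. As $X$ is arbitrary, the limit exists. Thus $\cC_\alpha(u)=\cC(u)$ is independent of $\alpha$.

\paragraph{The value of $\cC(u)$.} We have $\sqrt{sv}\,K_{\mp1/2}(s,v)=\frac{\sin(s-v)}{\pi(s-v)}\pm\frac{\sin(s+v)}{\pi(s+v)}$. These are the even and odd parts of the sine kernel $K_{\sin}(s,v)=\frac{\sin(s-v)}{\pi(s-v)}$. By \eqref{shift}, $F_{-1/2}=F_{3/2}+u+o(1)$. So \eqref{fixed} gives
\begin{equation}\label{sine}
\log\det\big(I+(e^u-1)K_{\sin}\big)_{L^2(-y,y)}=F_{-1/2}+F_{1/2}=\frac{2uy}\pi+\frac{u^2}{2\pi^2}\log(4y)+2\,\cC(u)+o(1).
\end{equation}
Basor and Widom \cite{BW} proved that, for fixed $u\in\R$, the left-hand side has this expansion with $\cG(u)$ in place of $\cC(u)$. Hence $\cC=\cG$. Appendix \ref{app} derives this equality directly from \eqref{sine}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

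Let $y_j=\sqrt{rx_j}$.

\paragraph{Points below the edge.} In regime 1, the ratios $y_j/\alpha$ with $j<n$ stay below a constant smaller than $1$. The inequality \cite[(10.14.5)]{NIST}
\[
|J_\alpha(\alpha x)|\le\bigg(\frac{xe^{\sqrt{1-x^2}}}{1+\sqrt{1-x^2}}\bigg)^{\alpha},\qquad 0<x\le1,
\]
and \eqref{first} show that $\partial_{u_j}F_\alpha=\bigO(e^{-c\sqrt r})$ for $j<n$, with $c>0$. Up to such an error we may set $u_1=\dots=u_{n-1}=0$, which removes these points.

\paragraph{Estimate for $\mathcal E$.} If $n=m+1$, no point remains. Otherwise we apply Theorem \ref{thm:unif} to $y_n,\dots,y_m$. Its explicit terms are those of \eqref{main}. In regimes 1 and 2, we have $y_j\asymp p_j\asymp\sqrt r$ and $\delta\asymp1$. In regime 3, we have $y_j\asymp\sqrt r$, $p_j\asymp\sqrt{rd}$ and $\delta\ge cd$. In all cases \eqref{hyp} holds for large $r$, and $\cB=\bigO(\cB_r)$. Hence $\mathcal E=\bigO(\cB_r)$.

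\paragraph{Estimates for the derivatives of $\mathcal E$.} Let $\vec v\in\R^m$ with $\sum|v_j|\le1$, and let $h(\zeta)=\mathcal E(\vec u+\zeta\vec v)$. For complex $|\zeta|\le1$ we have $|\arg w|\le1$. So $\re w$ is bounded below by a positive constant, and $T$ is invertible with $\|T^{-1}\|=\bigO(1)$. Therefore $h$ is holomorphic on the closed unit disk. The bound \eqref{first} remains valid there, and since $|J_\alpha|\le1$ it gives $h=\bigO(r)$. On $[-1,1]$ we already know that $h=\bigO(\cB_r)$.

In each half-disk, the harmonic measure of the semicircle seen from $\zeta$ is $\frac2\pi|\arg\frac{1+\zeta}{1-\zeta}|=\bigO(|\zeta|)$. Since $\cB_r\ge r^{-1/2}$, the maximum principle for $\log|h|$ (the two-constants theorem) gives
\[
|h(\zeta)|\le C\,\cB_r\,r^{C|\zeta|}.
\]
Cauchy's estimate on the circle $|\zeta|=1/\log r$ then yields $h^{(k)}(0)=\bigO(\cB_r(\log r)^k)$. Every partial derivative of order $k$ is a fixed linear combination of such directional derivatives. This proves \eqref{mainerror}. \qed

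\appendix
\section{The sine kernel constant}\label{app}

We deduce $\cC=\cG$ from \eqref{sine}. The plan is that of \cite{Ba,BW}: separate the two jumps of a Toeplitz symbol, and compare with the sine kernel. Here the jumps are separated by means of Lemma \ref{lem:cov}.

We work on the unit circle, with $z=e^{i\theta}$ and the measure $\frac{d\theta}{2\pi}$. Let $P_n$ be the projection onto polynomials of degree less than $n$. Let $S$ be the $2\pi$-periodic function equal to $\frac{\pi-\theta}{2\pi}$ on $(0,2\pi)$. Fix $\phi\in(0,1)$, and put
\[
f_1=S(\cdot+\phi),\qquad f_2=S(\cdot-\phi),\qquad w=e^{u_1f_1+u_2f_2},\qquad \Phi_n(u_1,u_2)=\log\det(P_nwP_n|_{\ran P_n}).
\]

\paragraph{One jump.} The Fourier coefficients of $e^{uS}$ are $\frac{\sin\pi\beta}{\pi(\beta+k)}$, where $\beta=\frac u{2\pi i}$. Cauchy's determinant and the product for the sine give $\Phi_n(u,0)=\Phi_n(0,u)=\sum_{k\ge1}\min(k,n)\log(1-\beta^2/k^2)$. The product defining $G$ gives $\cG(u)=-(1+\gamma_{\mathrm E})\beta^2+\sum_{k\ge1}\big(k\log(1-\beta^2/k^2)+\beta^2/k\big)$, where $\gamma_{\mathrm E}$ is Euler's constant. Hence
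\begin{equation}\label{one}
\Phi_n(u,0)=\Phi_n(0,-u)=\frac{u^2}{4\pi^2}\log n+\cG(u)+o(1).
\end{equation}

\paragraph{Two jumps.} We claim that, boundedly for $(u_1,u_2)$ in compact sets,
\begin{equation}\label{two}
\partial_{u_1}\partial_{u_2}\Phi_n=\frac12\iint\Delta f_1\Delta f_2\,|\Pi(z,\zeta)|^2\longrightarrow\iint\frac{\Delta f_1\Delta f_2}{|z-\zeta|^2}=-\frac{\log(2\sin\phi)}{2\pi^2}.
\end{equation}
Let $\varphi_n$ be the orthonormal polynomials for $w$, and let $\varphi_n^*=z^n\overline{\varphi_n}$ on the circle. The Christoffel--Darboux formula gives
\[
|z-\zeta|^2|\Pi(z,\zeta)|^2=w(z)w(\zeta)\big|\varphi_n^*(z)\overline{\varphi_n^*(\zeta)}-\varphi_n(z)\overline{\varphi_n(\zeta)}\big|^2 ,
\]
and the integral of this function is at most $4$. By Szeg\H{o}'s theorem \cite[Theorem 2.4.1]{Si}, $D\varphi_n^*\to1$ in $L^2$, where $D$ is the outer function with $|D|^2=w$ and $D(0)>0$. So, with $\omega=D/\bar D$, the right-hand side is $|1-(z\bar\zeta)^n\omega(z)\overline{\omega(\zeta)}|^2+o(1)$ in $L^1$. By the Riemann--Lebesgue lemma, it tends to $2$ when tested against any bounded function.

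The integrable function $\Delta f_1\Delta f_2/|z-\zeta|^2$ is unbounded only near pairs joined by a short arc through $\phi$ or $-\phi$. Consider the arcs through $\phi$ whose length is in $[\ell,2\ell]$, with $\ell$ small. For these pairs $\Delta f_1\Delta f_2=\bigO(\ell)$, and the tent function $f(\theta)=(4-|\theta-\phi-2\ell|/\ell)_+$ satisfies $|\Delta f|\ge1$. Moreover,
\[
\iint(\Delta f)^2|P_n(z,\zeta)|^2=2\sum_k\min(|k|,n)|\hat f_k|^2\le2\|f\|_2\|f'\|_2=\bigO(1).
\]
By Lemma \ref{lem:cov}, these pairs contribute $\bigO(\ell)$ to the first integral in \eqref{two}, uniformly in $n$. The same holds at $-\phi$. Summing over dyadic $\ell$, we see that such arcs of length below $\ell_0$ contribute $\bigO(\ell_0)$. This proves the bounded convergence in \eqref{two}. Integrating first over pairs at angular distance $h$, we find that the limit is
\[
\frac1\pi\int_0^\pi\Big(\frac{(h-2\phi)_+}{2\pi}-\frac{h^2}{4\pi^2}\Big)\frac{dh}{4\sin^2(h/2)}=-\frac{\log\sin\phi+\log2}{2\pi^2}.
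\]
Integrating \eqref{two} in $u_1$ and $u_2$, and using \eqref{one}, we obtain
\begin{equation}\label{arc}
\Phi_n(u,-u)=\frac{u^2}{2\pi^2}\log(2n\sin\phi)+2\,\cG(u)+o(1).
\end{equation}

\paragraph{Comparison with the sine kernel.} Since $f_1-f_2=1_{(-\phi,\phi)}-\phi/\pi$,
\[
\Phi_n(u,-u)+\frac{un\phi}\pi=\log\det\big(I+(e^u-1)\mathcal K_n\big)_{L^2(-\phi,\phi)},\qquad \mathcal K_n(\theta_1,\theta_2)=\frac{\sin(nh/2)}{2\pi\sin(h/2)},\quad h=\theta_1-\theta_2 .
\]
Replacing $\sin(h/2)$ by $h/2$ gives the determinant in \eqref{sine} with $y=n\phi/2$. The two kernels differ by $\sin(nh/2)k(h)$, where $k$ is a fixed smooth function on $[-2,2]$. Extend $k$ to a smooth function of compact support. Fourier inversion then writes the difference as an integral of rank one kernels, and shows that its trace norm is $\bigO(\phi)$, uniformly in $n$. Both operators lie between $0$ and $I$, so the logarithms of the two determinants differ by $\bigO(\phi)$.

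Comparing \eqref{sine} with \eqref{arc} as $n\to+\infty$ gives $\cC(u)=\cG(u)+\bigO(\phi)$. It remains to let $\phi\to0$. \qed

\end{document}
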